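\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\begin{document}

\title{Linear Network Error Correction Coding:\\ The Limits of a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear network error correction (LNEC) codes on networks with a fixed number $k$ of sink nodes and a large minimum cut capacity $n$. Without errors, a fixed field achieves the rate $n$. With one sink node, a fixed field corrects $\Omega(n)$ errors at any rate $Rn$ with $R<1$. We prove that these two facts cannot be combined. There are networks with two sink nodes on which, for every $R>1/\sqrt2$, every LNEC code over $\Fq$ of rate $Rn$ has minimum distance $O(n\log q/\log n)$. This matches the Gilbert--Varshamov bound up to a constant factor. It also determines, up to a constant factor in the exponent, the worst-case field size required at these rates for every distance bounded away from the Singleton bound. In particular, correcting any positive fraction of errors requires a field of size polynomial in $n$. The obstruction extends to vector codes and to nonlinear codebooks at the source. We deduce that the supremum of the fractions of the minimum cut capacity at which a fixed alphabet can correct $\Omega(n)$ errors on all networks is exactly $1/\sqrt2$ for two sink nodes, and is $\Theta(1/\sqrt k)$ for $k$ sink nodes. The proof combines Fourier analysis at the sink nodes with a randomly wired network.
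\end{abstract}

\section{Introduction}

Ahlswede \textit{et al.}~\cite{ACLY} showed in 2000 that coding inside a network allows a source node to multicast at the smallest of the minimum cut capacities of the sink nodes. Linear coding suffices for this purpose \cite{LYC,KM}, and any field with at least as many elements as there are sink nodes will do~\cite{Jaggi}. Thus two sink nodes can be served at full rate over the binary field, however large the network is.

Classical coding theory offers a similar guarantee. Over every fixed field and at every rate below one, there are arbitrarily long codes that correct a positive fraction of errors. Such codes are called \emph{asymptotically good}. Over a large but fixed field they even come as close as desired to the Singleton bound.

\emph{Linear network error correction (LNEC) coding}, introduced by Cai and Yeung \cite{YC1,YC2}, contains both theories as special cases. One would hope that it inherits their common feature, an alphabet that does not grow with the size of the system, at least when a small loss in rate and distance is accepted. We show that it does not, even for two sink nodes, and we determine how much rate or alphabet must be paid.

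\subsection{Related Works}

The Hamming, Singleton and Gilbert--Varshamov bounds were extended to networks in \cite{YC1,YC2,Zhang,YYN}. Codes meeting the Singleton bound, called maximum distance separable (MDS) codes, were constructed in \cite{Matsumoto,YYN,GFZ}. Guang and Yeung~\cite{GY} emphasized the open problem of the minimum field size of LNEC codes with a prescribed rate and distance. They bounded it above by counting primary edge subsets. For minimum cut capacity $n$ and distance $d$, their bound is at least $\binom{n}{d-1}$. Rank-metric codes~\cite{SKK} also use alphabets exponential in $n$. Random coding needs smaller fields when a gap to the Singleton bound is allowed \cite{BYZ,GFZ}, but the resulting guarantee still grows with the number of edges.

Lower bounds on the field size were proved by Wei and Schwartz~\cite{WS} and by Zhou and Fu~\cite{ZF}. They concern MDS codes on combination networks, their generalizations, and Zosin--Khuller networks. Byrne~\cite{Byrne} proved Plotkin and Elias bounds for network codes, and Wang and Jaggi~\cite{WJ} treated symbol errors inside long packets. To our knowledge, no earlier result rules out codes near the Singleton bound over an alphabet that depends only on the gap and the number of sink nodes.

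In the absence of errors, the advantage of coding over routing is an integrality gap for the directed Steiner tree problem~\cite{AC}, and it can be of order $\sqrt k$ with $k$ sink nodes~\cite{ZK}. Routing combined with coding at the source was studied in~\cite{CFS}. Our codes in Section~\ref{sec:rate} are of this kind. We prove the routing estimate that they need, but claim no priority for it.

\subsection{Contributions and Organization of the Paper}

Put
\[
R_k=\frac{\sqrt{2(k-1)}}{k},\qquad\text{so that}\quad R_2=\frac1{\sqrt2}\quad\text{and}\quad R_k<\sqrt{\frac2k}.
\]
Our main result, Theorem~\ref{thm:main}, gives networks with $k$ sink nodes and minimum cut capacity $n$ on which every LNEC code over $\Fq$ of rate $Rn$, with $R>R_k$, has minimum distance $O(n\log q/\log n)$. It has two consequences.

First, on networks of polynomial size, the worst-case field size $q^*$ needed for such a rate and for a distance $d$ bounded away from the Singleton bound satisfies
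\[
\log q^*=\Theta\Big(1+\frac dn\log n\Big)
\]
(Corollary~\ref{cor:field}). This answers the field size problem in this range, up to a constant factor in the exponent. Second, the threshold rate for asymptotically good codes over a fixed alphabet is $n/\sqrt2$ for two sink nodes and $\Theta(n/\sqrt k)$ for $k$ sink nodes (Theorem~\ref{thm:rate}). These rates are approached without coding at the intermediate nodes.

Section~\ref{sec:prelim} describes the model. In Section~\ref{sec:fourier}, we turn a large minimum distance into a probability distribution on linear functionals. In Section~\ref{sec:main}, we construct the networks and prove the main result. Section~\ref{sec:rate} determines the threshold rate, and Section~\ref{sec:concl} concludes the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Network Model}

A network is a finite directed acyclic graph $G=(V,E)$, possibly with parallel edges, with a source node $s$ and a set $T=\{t_1,\dots,t_k\}$ of sink nodes. All edges have unit capacity. We write $C_t$ for the minimum cut capacity between $s$ and $t$, which equals the largest number of edge-disjoint paths from $s$ to $t$. Logarithms have base $2$ unless a base is shown.

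\subsection{Linear Network Error Correction Coding}

\begin{defn}
In a \emph{$(q,m)$ LNEC code}, every edge carries a row vector in $\Fq^m$. The source node sends on its output edges a word from an arbitrary codebook $\mC$. Every other edge $e$ carries $y_e=\sum_{e'}y_{e'}K_{e',e}+z_e$. Here $e'$ runs over the edges entering the tail of $e$, the local encoding coefficients $K_{e',e}$ are $m\times m$ matrices over $\Fq$, and $z_e$ is the error on $e$. Errors are added on the output edges of $s$ as well. The \emph{rate} is $\omega=\log_{q^m}|\mC|$.
\end{defn}

We call the code \emph{scalar} if $m=1$ and $\mC$ is a subspace. These are the codes of \cite{Zhang,GY}. For a codeword $\mathbf c$ and an error vector $\mathbf z=(z_e:e\in E)$, the sink node $t$ receives $\mathbf cF_t+\mathbf zG_t$, where the matrices $F_t$ and $G_t$ depend only on the network and the local encoding coefficients. Let $\mathrm{wt}(\mathbf z)$ be the number of edges with $z_e\ne0$. The \emph{minimum distance} of the code is
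\[
d_{\min}=\min_{t\in T}\,\min\big\{\mathrm{wt}(\mathbf z):\ \mathbf zG_t=(\mathbf c-\mathbf c')F_t\text{ for some }\mathbf c\neq\mathbf c'\text{ in }\mC\big\}.
\]
Any $r$ errors can be corrected at all the sink nodes if and only if $d_{\min}>2r$.

We will use the following form of the Gilbert--Varshamov bound (cf.~\cite{YC2,YYN}).

\begin{prop}\label{prop:GV}
Suppose that $C_t\ge n$ for all $t\in T$ and $q\ge k$. If the positive integers $\omega$ and $d$ satisfy $k(|E|q)^{d-1}\le q^{n-\omega}$, then there is a scalar code over $\Fq$ of rate $\omega$ with $d_{\min}\ge d$.
\end{prop}
\begin{IEEEproof}
By~\cite{Jaggi}, there is a linear network code with message space $\Fq^n$ that every sink node can decode in the absence of errors. Let $Z$ be the set of messages whose image at some sink node equals the effect of fewer than $d$ errors. It is closed under scalar multiplication, and $|Z|\le k(|E|q)^{d-1}$. If a subspace $\mC$ of dimension less than $\omega$ meets $Z$ only in $0$, then $|Z+\mC|<q^n$. Any vector outside $Z+\mC$ extends $\mC$ to a larger subspace with the same property.
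\end{IEEEproof}

\section{Fourier-Analytic Consequences of the Minimum Distance}\label{sec:fourier}

In this section we consider one sink node in isolation. Let $\Gamma$ be a vector space over $\Fq$ of dimension $M\ge1$, to be thought of as the space of received words. Let $D$ be a finite nonempty multiset of vectors in $\Gamma$ with $D=-D$, to be thought of as the effects of single errors. We write $\Ex_g$ for the average over $g\in D$. Let $\|y\|$ be the least number of elements of $D$, repetitions allowed, whose sum is $y$. It is infinite if there is no such sum. Finally, let $d>0$ and let $\Phi\subseteq\Gamma$ satisfy $\|c-c'\|\ge d$ for all distinct $c,c'\in\Phi$. Put
\[
\lambda=2M/d,\qquad \eta=q^{-\lambda}.
\]

\subsection{Smooth Distributions}

Fix a nontrivial additive character $\chi$ of $\Fq$. For $y\in\Gamma$, define a function on the dual space $\Gamma^*$ by $\chi_y(\phi)=\chi(\phi(y))$. For a probability distribution $\mu$ on $\Gamma^*$, let $\hmu(y)=\Ex_\mu\chi_y$. For a subspace $W\subseteq\Gamma$, let $W^\perp$ be the set of functionals vanishing on $W$.

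\begin{defn}
The distribution $\mu$ is \emph{smooth} if $\hmu$ is real and nonnegative, and $\hmu(y+g)\ge\eta\,\hmu(y)$ for all $y\in\Gamma$ and $g\in D$.
\end{defn}

In particular, a smooth distribution has $\hmu(g)\ge\eta$ for all $g\in D$. To \emph{reweight} $\mu$ by a nonnegative function of positive mean is to multiply $\mu$ by that function and normalize. If the function is $\sum_u a_u\chi_u$ with all $a_u\ge0$, the new transform is proportional to $\sum_u a_u\hmu(y+u)$. Hence such a reweighting preserves smoothness.

The next lemma starts from a positive definite function, as in the Fourier approach to the linear programming bound~\cite{NS}. The extremal choice of $W$ is analogous to the passage to a spread link in~\cite{ALWZ}.

\begin{lemma}\label{lem:smooth}
For every $0<\delta\le1$, there are a subspace $W\subseteq\Gamma$ and a smooth distribution $\mu_1$ with the following properties.
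\begin{enumerate}
\item Every coset of $W$ contains at most $2q^{2\delta M}$ elements of $\Phi$.
\item Let $\sigma\ge1$, and let $\mu$ be a distribution with $\mu\le4^\sigma\mu_1$ pointwise. Then the fraction of $g\in D$ such that
\begin{equation}\label{eq:exc}
g\notin W\quad\text{and}\quad\mu\{\phi:\phi(g)=0\}>q^{-\delta/2}
\end{equation}
is at most $78\sigma q/(\delta^2M)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\psi(y)=\eta^{\|y\|}$, with $\eta^\infty=0$. Let $\mu_0$ be proportional to the square of the real function $\sum_y\psi(y)\chi_y$. By the orthogonality of characters,
\[
\hmu_0(y)=\frac{\sum_u\psi(u)\psi(y-u)}{\sum_u\psi(u)^2}.
\]
Since $\psi(y+g)\ge\eta\psi(y)$, the distribution $\mu_0$ is smooth. The denominator is at least $1$, so the triangle inequality gives $\hmu_0(y)\le|\Gamma|\eta^{\|y\|}$. As $\eta^d=|\Gamma|^{-2}$, we have $\hmu_0(c-c')\le1/|\Gamma|$ for distinct $c,c'\in\Phi$.

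Let $f(W)$ be the fraction of $D$ that lies in $W$. Choose a subspace $W$ maximizing
\begin{equation}\label{eq:max}
\mu_0(W^\perp)\,q^{\delta(\dim W+Mf(W))}.
\end{equation}
Comparison with the zero subspace gives $\mu_0(W^\perp)\ge q^{-2\delta M}$. Let $\mu_1$ be $\mu_0$ conditioned on $W^\perp$. It is smooth, because the indicator of $W^\perp$ is the average of $\chi_u$ over $u\in W$.

Suppose that $r\ge1$ elements of $\Phi$ lie in one coset of $W$. The sum of their characters has modulus $r$ on $W^\perp$. Taking its mean square under $\mu_0$, we obtain
\[
r^2\mu_0(W^\perp)\le r+r^2/|\Gamma|\le2r.
\]
This proves 1).

For 2), let $U$ consist of the elements of $D$ satisfying~\eqref{eq:exc}, and suppose that their fraction $u$ is positive. Put
\[
\gamma=q^{-3\delta/4}-q^{-\delta}\ge\frac{\delta}{6q},\qquad j=\lfloor M\gamma u\rfloor.
\]
Draw $g_1,\dots,g_j$ independently and uniformly from $U$, and let $W_i=W+\langle g_1,\dots,g_i\rangle$. Since $\mu$ is supported on $W^\perp$, Jensen's inequality gives
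\begin{equation}\label{eq:jensen}
\Ex\,\mu(W_j^\perp)=\Ex_{\phi\sim\mu}\Big[\Pr_{g\in U}\{\phi(g)=0\}^j\Big]\ge q^{-\delta j/2}.
\end{equation}
On the other hand, the maximality of~\eqref{eq:max} implies
\[
\mu_1(W_j^\perp)\le q^{-\delta(\dim W_j-\dim W)}\,q^{-\delta M(f(W_j)-f(W))}.
\]
Let $I_i$ be the indicator that $W_i$ contains at most a fraction $\gamma$ of $U$. If $I_j=0$, the last bound is at most $q^{-\delta M\gamma u}\le q^{-\delta j}$. If $I_{i-1}=1$, then $g_i$ increases the dimension with conditional probability at least $1-\gamma$. Since $I_i\le I_{i-1}$, induction gives
\[
\Ex\big[I_j\,q^{-\delta(\dim W_j-\dim W)}\big]\le(q^{-\delta}+\gamma)^j=q^{-3\delta j/4}.
\]
Thus $\Ex\,\mu_1(W_j^\perp)\le2q^{-3\delta j/4}$. Together with~\eqref{eq:jensen}, this yields $q^{\delta j/4}\le2\cdot4^\sigma$, so $j\le12\sigma/\delta$. Hence $M\gamma u\le13\sigma/\delta$, which proves 2).
\end{IEEEproof}

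\subsection{Removing Correlations}

We next make $\hmu$ nearly multiplicative. Correlations are commonly removed by conditioning on a few random variables \cite{Montanari,RT}. That operation can destroy smoothness, so we use a variant in which all the weights have nonnegative Fourier coefficients.

\begin{lemma}\label{lem:decor}
For every smooth $\mu_1$ and every positive integer $\sigma$, there is a smooth $\mu\le4^\sigma\mu_1$ such that
\begin{equation}\label{eq:decor}
\Ex_g\big(\hmu(y+g)-\hmu(y)\hmu(g)\big)^2\le9/\sqrt\sigma,\qquad\forall\,y\in\Gamma.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $X_g=1+\re\chi_g$ and $X=\Ex_gX_g=1+\Ex_g\chi_g$. These functions take values in $[0,2]$ and have mean at least $1$ under any smooth distribution. Reweighting by one of them preserves smoothness and at most doubles each probability.

First reweight $\mu_1$ by $X$ a total of $\sigma$ times. For the current distribution $\mu$, put
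\[
a(g)=\Ex_\mu X_g\in[1,2],\qquad C(g,g')=\Cov_\mu(X_g,X_{g'}),\qquad\Pi=\Ex_g\,a(g)^2\in[1,4].
\]
Reweighting by $X_g$ changes $a(g')$ to $a(g')+C(g,g')/a(g)$. If $\Pi_g$ denotes the new value of $\Pi$, then
\[
\Ex_g\,a(g)^2(\Pi_g-\Pi)=2\Ex_{g,g'}a(g)a(g')C(g,g')+\Ex_{g,g'}C(g,g')^2.
\]
The first term on the right is twice a variance, so it is nonnegative. Hence some $g$ increases $\Pi$ by at least $\frac14\Ex_{g,g'}C(g,g')^2$. After at most $\sigma$ such steps, we reach a smooth $\mu\le4^\sigma\mu_1$ with $\Ex_{g,g'}C(g,g')^2\le12/\sigma$.

Fix $y$. We have $\hmu(y+g)-\hmu(y)\hmu(g)=f_1(g)-f_2(g)$, where
\[
f_1(g)=\Cov_\mu(\re\chi_y,X_g),\qquad f_2(g)=\Ex_\mu[\im\chi_y\,\im\chi_g].
\]
Two applications of the Cauchy--Schwarz inequality give
\[
(\Ex_gf_1^2)^2=\Cov_\mu\big(\re\chi_y,\Ex_gf_1(g)X_g\big)^2\le\Ex_{g,g'}f_1(g)f_1(g')C(g,g')\le\sqrt{12/\sigma}\;\Ex_gf_1^2.
\]
So $\Ex_gf_1^2\le\sqrt{12/\sigma}$.

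To bound $f_2$, note that $\mu$ is proportional to $X^\sigma\mu'$ for a smooth $\mu'$. Since $\widehat{\mu'}\ge0$, the function
\[
Z(\theta)=\Ex_{\mu'}\big(1+\Ex_g\exp(\theta f_2(g))\chi_g\big)^{\sigma+2}
\]
expands into a nonnegative combination of real exponentials in $\theta$. Therefore $Z''(0)\ge0$. The function $f_2$ is odd, so $\Ex_gf_2(g)\chi_g=\sqrt{-1}\,S$ with $S=\Ex_gf_2(g)\im\chi_g$. The inequality $Z''(0)\ge0$ now reads
\[
(\sigma+1)\,\Ex_{\mu'}[X^\sigma S^2]\le\Ex_{\mu'}\big[X^{\sigma+1}\Ex_gf_2(g)^2\chi_g\big].
\]
It follows that $\Ex_\mu S^2\le2\Ex_gf_2^2/(\sigma+1)$. Also $(\Ex_gf_2^2)^2=(\Ex_\mu[S\im\chi_y])^2\le\Ex_\mu S^2$. Hence $\Ex_gf_2^2\le2/(\sigma+1)\le1/\sqrt\sigma$. As $2(\sqrt{12}+1)<9$, the lemma follows.
\end{IEEEproof}

\section{The Field Size Required for LNEC Codes}\label{sec:main}

\subsection{The Main Bound}

\begin{thm}\label{thm:main}
Let $k\ge2$ and $R_k<R\le1$. There is a constant $K=K(k,R)$ with the following property. For all sufficiently large $n$, there is a network $G_{k,n}$ with $k$ sink nodes, at most $n^2$ edges and $C_t=n$ for all $t\in T$, on which every $(q,m)$ LNEC code of rate at least $Rn$ satisfies
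\[
d_{\min}\le K\,m^3\,\frac{n\log q}{\log n}.
\]
The same network works for all $q$ and $m$.
\end{thm}

\begin{cor}\label{cor:field}
Fix $k\ge2$, $R_k<R<1$ and $0<\rho<1-R$. For large $n$, consider scalar codes of rate at least $Rn$ on the networks with $k$ sink nodes, at most $n^2$ edges and $\min_tC_t=n$.
\begin{enumerate}
\item For every prime power $q\ge k$, the largest minimum distance attainable over $\Fq$ on all these networks is $\Theta\big(n\min\{1,\log q/\log n\}\big)$.
\item For $1\le d\le\rho n$, let $q^*$ be the maximum over these networks of the minimum field size needed for $d_{\min}\ge d$. Then $\log q^*=\Theta\big(1+(d/n)\log n\big)$.
\end{enumerate}
The implied constants depend only on $k$, $R$ and $\rho$.
\end{cor}
\begin{IEEEproof}
The converse parts follow from Theorem~\ref{thm:main}, $d_{\min}\le n$ and $q\ge2$. Let $\omega=\lceil Rn\rceil$. Proposition~\ref{prop:GV} gives $d_{\min}\ge(n-\omega-1)\log q/\log(n^2q)$, which proves 1). It also gives $d_{\min}\ge d$ whenever $q\ge k$ and $q^{n-\omega-d}\ge n^{2d}$. Since $n-\omega-d\ge(1-R-\rho)n/2$ for large $n$, the least such power of $2$ proves 2).
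\end{IEEEproof}

In the rest of this section, $k$ and $R$ are fixed and $n\to\infty$. All asymptotic estimates are uniform in $q$, $m$ and the code.

\subsection{Construction of the Network}

Put
\[
L=\lceil n^{1/(16k)}\rceil,\qquad w=\Big\lfloor n\Big/\binom{L+k-1}{k-1}\Big\rfloor,\qquad n_0=w\binom{L+k-1}{k-1}=n-o(n).
\]
A \emph{cell} is a vector $x$ of $k$ nonnegative integers whose sum, called its \emph{level}, is at most $L$. It is a \emph{top} cell if its level is $L$, and an \emph{interior} cell if all $x_j\ge1$. Each cell contains $w$ edges called \emph{bottlenecks}, and no two bottlenecks share a node. The top cells contain $n_0$ bottlenecks, and so do the cells with $x_j=0$ for each $j$. The total number of bottlenecks is
\[
N=w\binom{L+k}{k}=\frac{n_0(L+k)}{k}.
\]
Let $\mathbf 1_j$ be the $j$th unit vector. We add the following edges.
\begin{itemize}
\item An edge leads from $s$ to the tail of each bottleneck in a top cell.
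\item For each cell $x$ and each $j$ with $x_j\ge1$, we choose a bijection $e\mapsto e^{(j)}$ from the bottlenecks of $x$ to those of $x-\mathbf 1_j$. An edge leads from the head of $e$ to the tail of its \emph{child} $e^{(j)}$.
\item If $x_j=0$, an edge leads from the head of each bottleneck of $x$ to $t_j$.
\item There are $n-n_0$ \emph{direct} edges from $s$ to each sink node.
\end{itemize}
The sink node $t_j$ has $n$ input edges. Starting from the top cells and always moving to the $j$th child gives $n_0$ edge-disjoint paths to $t_j$. Hence $C_{t_j}=n$. The number of edges is $O(nL)$, which is at most $n^2$ for large $n$.

\begin{example}
For $k=2$, the cells form a triangle with the source node attached to its hypotenuse and a sink node attached to each leg. A path from the top cell $x$ to $t_1$ makes $x_1$ steps in direction~$1$. So $Rn$ disjoint paths to $t_1$ make at least about $R^2nL/2$ such steps, and likewise for $t_2$ in direction~$2$. There are about $nL/2$ bottlenecks. If $2R^2>1$, a positive fraction of them must therefore serve the two sink nodes in different directions. Network coding permits this. We will show that it is incompatible with a large minimum distance over a small field.
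\end{example}

Consider a $(q,m)$ code on this network. Let $\Gamma_i=(\Fq^m)^{n_0}$ be the space of values on the non-direct input edges of $t_i$. Let $g^i_e(z)\in\Gamma_i$ be the effect of the error $z\in\Fq^m$ on the bottleneck $e$. Let $A_{e,j}$ be the product of the local encoding coefficients from $e$ to $e^{(j)}$, or to the edge entering $t_j$ if $x_j=0$. These $kN$ matrices and the bijections determine all the maps $g^i_e$. If $e$ lies in a cell $x$ with $x_i\ge1$, then
\begin{equation}\label{eq:rec}
g^i_e(z)=\sum_{j:\,x_j\ge1}g^i_{e^{(j)}}(zA_{e,j}).
\end{equation}

A \emph{candidate} for an interior cell $x$ is one of the $w^k$ tuples $(e_1,\dots,e_k)$ with $e_j$ a bottleneck of $x-\mathbf 1_j$. Its \emph{defect} with respect to a function $b:\Gamma_i\to[-1,1]$ is
\[
\max_{z_1,\dots,z_k\in\Fq^m}\Big|\,b\Big(\sum_jg^i_{e_j}(z_j)\Big)-\prod_jb\big(g^i_{e_j}(z_j)\big)\Big|.
\]
The children of each bottleneck of $x$ form a candidate. The next lemma says that, for suitable bijections, no code can make the actual children much worse than typical candidates. Its proof is a first moment argument of the kind used for colorings of random regular graphs in~\cite{BS}. Put $\zeta=L^{-1/4}$.

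\begin{lemma}\label{lem:wiring}
For large $n$, the bijections can be chosen so that the following holds for every $(q,m)$ code with $q^m\le n$, every $i$, and every distribution $\mu$ on $\Gamma_i^*$ with $\hmu$ real. Suppose that, for each interior cell, at most a fraction $n^{-1/8}$ of the candidates have defect greater than $\zeta$ with respect to $\hmu$. Then fewer than $45kNm^2\log q/\log n$ bottlenecks in interior cells have children of defect greater than $3\zeta$.
\end{lemma}
\begin{IEEEproof}
We first replace $\mu$ by an object with a short description. Draw $\phi_1,\dots,\phi_L$ independently from $\mu$, and let $b(y)=\frac1L\sum_l\re\chi_y(\phi_l)$. The defects involve at most $(Nq^m)^k\le n^{3k}$ vectors $y$. For each of them, Hoeffding's inequality gives
\[
\Pr\Big\{|b(y)-\hmu(y)|>\frac{\zeta}{k+1}\Big\}\le2\exp\Big(-\frac{\sqrt L}{2(k+1)^2}\Big).
\]
For large $n$, some choice of $\phi_1,\dots,\phi_L$ therefore changes every defect by at most $\zeta$.

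Let $h=\lceil45kNm^2\log q/\log n\rceil$. Given $q$ and $m$, a \emph{configuration} consists of an index $i$, matrices $A_{e,j}$, functionals $\phi_1,\dots,\phi_L$ on $\Gamma_i$, and a set $Y$ of $h$ bottlenecks in interior cells. Since $n_0L\le kN$, the number of configurations is at most
\[
k\,q^{km^2N}q^{mn_0L}\,2^N\le q^{4km^2N}.
\]
Call a candidate \emph{defective} if its defect with respect to $b$ exceeds $2\zeta$. Say that the configuration \emph{occurs} if every interior cell has at most $n^{-1/8}w^k$ defective candidates, and the children of every bottleneck in $Y$ are defective. By the first paragraph, it suffices to find bijections for which no configuration occurs.

Choose the bijections independently and uniformly, and fix a configuration. Reveal the bijections leaving the cells in increasing order of level. The defective candidates for a cell $x$ are determined before the bijections leaving $x$ are revealed. Suppose that there are at most $n^{-1/8}w^k$ of them, and that $x$ contains $r$ elements of $Y$. The conditional probability that all $r$ receive defective children is at most
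\[
\frac{(n^{-1/8}w^k)^r}{\big(w(w-1)\cdots(w-r+1)\big)^k}\le(3^kn^{-1/8})^r\le n^{-r/9}.
\]
Hence the configuration occurs with probability at most $n^{-h/9}\le q^{-5km^2N}$. Finally, $\sum_{q,m}q^{-km^2N}<1$.
\end{IEEEproof}

We let $G_{k,n}$ be a network with such bijections.

\subsection{Proof of the Main Bound}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=(R-R_k)/6$ and $K=720k^4/\delta^2$. Suppose that a $(q,m)$ code on $G_{k,n}$ has rate at least $Rn$ and minimum distance $d>Km^3n\log q/\log n$.

Keep only the codewords that take a most frequent tuple of values on the direct edges. Let $\Phi_i\subseteq\Gamma_i$ be the set of their error-free images, and put $M=mn_0$. Since $d>0$, distinct codewords have distinct images, so $\log_q|\Phi_i|\ge(R-o(1))M$. Let $D_i$ be the multiset of the $Nq^m$ vectors $g^i_e(z)$. Then $\Gamma_i$, $D_i$, $\Phi_i$ and $d$ satisfy the assumptions of Section~\ref{sec:fourier}. Every element of $\Phi_i$ is the effect of errors on the bottlenecks in top cells. In particular, $d\le n_0$. With $\lambda=2M/d\ge2$ and $\eta=q^{-\lambda}$, our assumption on $d$ gives
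\begin{equation}\label{eq:par}
q^m\le n^{1/K},\qquad\lambda m^2\log q\le\frac2K\log n,\qquad\eta\ge n^{-2/K}.
\end{equation}
Apply Lemma~\ref{lem:smooth} and then Lemma~\ref{lem:decor}, with $\sigma=\lceil\sqrt n\rceil$, to obtain a subspace $W_i$ and a smooth distribution $\mu^i$ for each $i$. Write $b_i$ for the transform of $\mu^i$.

\medskip\noindent\textbf{Step 1: Few bottlenecks are bad.}
Suppose that a candidate has defect greater than $\zeta$ with respect to $b_i$. By telescoping, there are $j$ and $z_1,\dots,z_j$ such that
\[
|b_i(y+g)-b_i(y)b_i(g)|>\zeta/k,\qquad\text{where }y=\sum_{l<j}g^i_{e_l}(z_l),\quad g=g^i_{e_j}(z_j).
\]
For fixed $y$, by~\eqref{eq:decor}, this holds for at most $9k^2Nq^m/(\zeta^2\sqrt\sigma)$ elements $g$ of $D_i$. So, for each interior cell, the fraction of such candidates is at most
\[
k\,q^{m(k-1)}\cdot\frac{9k^2Nq^m}{\zeta^2\sqrt\sigma\,w}=O\big(n^{k/K+1/16+1/(32k)-1/4}\big)\le n^{-1/8}.
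\]
Thus Lemma~\ref{lem:wiring} applies.

Call a bottleneck $e$ \emph{bad} if its cell is not interior, or its children have defect greater than $3\zeta$ with respect to some $b_i$, or some $g^i_e(z)$ satisfies~\eqref{eq:exc} with $W_i$ and $\mu^i$. There are at most $kn_0=O(N/L)$ of the first kind. By Lemma~\ref{lem:smooth} and~\eqref{eq:par}, there are $O(Nn^{2/K-1/2})=O(N/L)$ of the third kind. Hence the set $B$ of bad bottlenecks satisfies
\begin{equation}\label{eq:bad}
\frac{|B|}{N}\le\frac{45k^2m^2\log q}{\log n}+O(1/L).
\end{equation}

\medskip\noindent\textbf{Step 2: The energy of an error.}
Define
\[
\En_e(z)=\sum_{i=1}^k\frac1{q-1}\sum_{a\in\Fq\setminus\{0\}}-\log_qb_i\big(g^i_e(az)\big).
\]
By smoothness, every term $-\log_qb_i(g_e^i(az))$ lies in $[0,\lambda]$. So $0\le\En_e(z)\le k\lambda$.

For any $g\in\Gamma_i$, the average of $b_i(ag)$ over $a\ne0$ is at most its average over all $a\in\Fq$, which is $\mu^i\{\phi:\phi(g)=0\}$. Jensen's inequality therefore gives
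\begin{equation}\label{eq:low}
\En_e(z)\ge\delta/2\qquad\text{if }e\notin B\text{ and }g^i_e(z)\notin W_i\text{ for some }i.
\end{equation}
If $e\notin B$, then~\eqref{eq:rec}, the bound on the defect and smoothness give
\[
b_i\big(g^i_e(z)\big)\le(1+3\zeta\eta^{-k})\prod_jb_i\big(g^i_{e^{(j)}}(zA_{e,j})\big).
\]
Here $\zeta\eta^{-k}\le n^{2k/K-1/(64k)}=o(1)$. Taking logarithms, we obtain
\begin{equation}\label{eq:add}
\sum_{j=1}^k\En_{e^{(j)}}(zA_{e,j})\le\En_e(z)+o(1),\qquad\forall\,e\notin B,\ z\in\Fq^m.
\end{equation}

\medskip\noindent\textbf{Step 3: Disjoint paths.}
For each bottleneck $e$, choose a basis of $\Fq^m$ greedily, each vector minimizing $\En_e$ outside the span of the earlier ones. If $z$ has a nonzero coordinate on the basis vector $z'$, then $z$ was available when $z'$ was chosen. Hence
\begin{equation}\label{eq:greedy}
\En_e(z')\le\En_e(z).
\end{equation}
Form a directed graph $H$ whose $mN$ vertices are the pairs $(e,z)$ with $z$ in the basis of $e$. Draw an arc \emph{of direction $j$} from $(e,z)$ to $(e^{(j)},z')$ if $zA_{e,j}$ has a nonzero coordinate on $z'$.

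Fix $i$, and call $g^i_e(z)$ the \emph{effect} of the vertex $(e,z)$. An \emph{$i$-path} is a path in $H$ from a top cell to a cell with $x_i=0$, all of whose vertices have effects outside $W_i$. Let $Y$ be a set of vertices meeting all $i$-paths, and let $W'$ be spanned by $W_i$ and the effects of $Y$.

By~\eqref{eq:rec}, a vertex with $x_i\ge1$ and effect outside $W'$ has an out-neighbor with effect outside $W'$. So a top vertex with effect outside $W'$ would start an $i$-path avoiding $Y$, which is impossible. It follows that $\Phi_i\subseteq W'$. By Lemma~\ref{lem:smooth}, $|\Phi_i|\le q^{|Y|}\cdot2q^{2\delta M}$, and hence $|Y|\ge(R-3\delta)M$. Menger's theorem now gives a family $\mathcal P_i$ of $P=\lceil(R-3\delta)M\rceil$ vertex-disjoint $i$-paths.

Let $\Sigma_i$ be the number of arcs of direction $i$ on the paths in $\mathcal P_i$, and let $\Sigma=\sum_i\Sigma_i$. An $i$-path starting in the cell $x$ has exactly $x_i$ such arcs. The number of top vertices with a given value of $x_i$ is at most
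\[
h=mw\binom{L+k-2}{k-2}=\frac{M(k-1)}{L+k-1}.
\]
Thus $\Sigma_i\ge\sum_{l=1}^P(l/h-1)\ge P^2/(2h)-P$. Since $mN=M(L+k)/k$ and $R-3\delta=R_k+3\delta$, we obtain
\begin{equation}\label{eq:many}
\frac{\Sigma}{mN}\ge\frac{(R_k+3\delta)^2}{R_k^2}-o(1)\ge1+6\delta-o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: The paths have too little energy.}
For each vertex $(e,z)$ with $e\notin B$, fix a direction $j$ maximizing $\En_{e^{(j)}}(zA_{e,j})$, and call it \emph{dominant}. An arc is \emph{irregular} if one of its ends belongs to a bad bottleneck. Any other arc is \emph{major} if its direction is dominant at its initial vertex, and \emph{minor} otherwise.

A vertex with dominant direction $j$ can contribute a major arc to $\Sigma$ only through $\mathcal P_j$. So at most $mN$ of the arcs counted in $\Sigma$ are major. Each family $\mathcal P_i$ has at most $2m|B|$ irregular arcs.

To count the minor arcs, consider the potential $\log\max\{\En_e(z),\delta/2\}$ along the paths in $\mathcal P_i$. It takes values in an interval of length
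\[
\Delta=\log(2k\lambda/\delta),\qquad1\le\Delta\le2k\lambda/\delta.
\]
By~\eqref{eq:low}, both ends of a major or minor arc on these paths have energy at least $\delta/2$. By~\eqref{eq:add} and~\eqref{eq:greedy}, the potential increases by at most $o(1)$ along a major arc. It decreases by at least $1-o(1)$ along a minor arc, because a non-dominant term in~\eqref{eq:add} is at most half of the sum. Along an irregular arc it increases by at most $\Delta$. The family has at most $M$ paths and at most $mN$ arcs, so it has at most $\Delta(M+2m|B|)+o(mN)$ minor arcs.

Adding the three types of arcs and using~\eqref{eq:par} and~\eqref{eq:bad}, we obtain
\[
\frac{\Sigma}{mN}\le1+k\Delta\Big(\frac{n_0}{N}+\frac{4|B|}{N}\Big)+o(1)\le1+\frac{720k^4}{\delta K}+o(1)=1+\delta+o(1).
\]
Here we used $\lambda=O(\log n)=o(L)$. This contradicts~\eqref{eq:many} for large $n$, and the theorem is proved.
\end{IEEEproof}

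\section{Rates Achievable over a Fixed Alphabet}\label{sec:rate}

\begin{defn}
A number $R$ is \emph{robustly achievable} with $k$ sink nodes if there are $q$, $m$ and $\rho>0$ such that, for all large $n$, every network with $k$ sink nodes and $\min_tC_t=n$ has a $(q,m)$ LNEC code with rate at least $Rn$ and $d_{\min}\ge\rho n$. Let $R^*(k)$ be the supremum of these numbers.
\end{defn}

The alphabet may be arbitrarily large and the fraction of errors arbitrarily small, provided that neither depends on the network. Classical coding theory gives $R^*(1)=1$.

\begin{thm}\label{thm:rate}
We have $R^*(2)=1/\sqrt2$. For every $k\ge2$,
\[
\frac1{4\sqrt k}\le R^*(k)\le\frac{\sqrt{2(k-1)}}{k}.
\]
\end{thm}

The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, we need a routing scheme whose packet length does not depend on the network. We obtain it from two lemmas.

A \emph{spider} consists of a center $v\in V$, a nonempty set $S\subseteq T$, a path from $s$ to $v$, and a path from $v$ to each sink node in $S$. These paths, which may be trivial, are its \emph{legs}. We say that the spider \emph{serves} the sink nodes in $S$. A \emph{packing} assigns nonnegative weights to spiders so that the legs through each edge have total weight at most $1$. Put $\theta_2=1/\sqrt2$ and $\theta_k=1/(4\sqrt k)$ for $k>2$.

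\begin{lemma}\label{lem:pack}
If $C_t\ge n$ for all $t\in T$, there is a packing in which every sink node is served with total weight at least $\theta_kn$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pack}.
\end{IEEEproof}

A \emph{rank function} is an integer-valued, nondecreasing, submodular set function that vanishes on the empty set. We write $y(U)=\sum_{v\in U}y(v)$. The next lemma adapts the iterative refinement method of Linhares \textit{et al.}~\cite{LOSZ}.

\begin{lemma}\label{lem:round}
Let $r_i$ be finitely many rank functions on subsets $V_i$ of a finite set $V$, with each element in at most $J$ of the $V_i$. Let $h$ be a positive integer, and let $y\ge0$ satisfy $y(U)\le hr_i(U)$ for all $i$ and $U\subseteq V_i$. Then there is an integer vector $z$ with $\lfloor y\rfloor\le z\le\lceil y\rceil$, $z(V)\ge y(V)$, and $z(U)\le(h+J)r_i(U)$ for all $i$ and $U\subseteq V_i$.
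\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
It remains to show that $R^*(k)\ge\theta_k$. Take the packing in Lemma~\ref{lem:pack} and a positive integer $h$. For each nonempty $S\subseteq T$, consider the spiders whose sink set is $S$. Let $y^S(v)$ be the weight of those with center $v$. For $i\in S\cup\{s\}$, let $f^{S,i}(e)$ be the weight on $e$ of their legs between the center and $i$.

Give the edges the capacities $\lceil hf^{S,i}(e)\rceil$. For $U\subseteq V$, let $r^{S,i}(U)$ be the maximum flow value from $U$ to $i$, or from $s$ to $U$ if $i=s$. We regard this value as infinite if $i\in U$, and truncate it at a sufficiently large integer. By the submodularity of cuts, $r^{S,i}$ is a rank function. The packing shows that $hy^S(U)\le r^{S,i}(U)$.

Apply Lemma~\ref{lem:round} to $h^2y^S$, with $J=k+1$, to obtain an integer vector $z^S$. By the max-flow min-cut theorem, we can route $z^S(v)$ distinct bits from $s$ to each node $v$, and then copy them to every sink node in $S$. The routes associated with $(S,i)$ use at most $(h+k+1)\lceil hf^{S,i}(e)\rceil$ bits on $e$. Summing over $S$ and $i$, each edge carries at most
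\[
m=(h+k+1)\big(h+(k+1)2^k\big)
\]
bits. Every sink node receives at least $n'=\lceil h^2\theta_kn\rceil$ distinct source bits, and an error on one edge changes at most $m$ of them.

Fix $0<\epsilon<1$, and choose $0<\rho'<1/2$ with binary entropy less than $\epsilon$. Let the source bits be a uniformly random linear function of $\lfloor(1-\epsilon)n'\rfloor$ message bits. For large $n$, a union bound shows that some such function gives every nonzero message Hamming weight at least $\rho'n'$ at every sink node. We obtain a $(2,m)$ code of rate $\lfloor(1-\epsilon)n'\rfloor/m$ with $d_{\min}\ge\rho'n'/m$. Since $h^2/m\to1$ as $h\to\infty$, every $R<\theta_k$ is robustly achievable.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have shown that, over a fixed alphabet, linear network coding cannot in general approach the minimum cut capacity while correcting a positive fraction of errors. With two sink nodes, the threshold is exactly $1/\sqrt2$ of that capacity. Above the threshold, the Gilbert--Varshamov bound gives the right order of the worst-case minimum distance of scalar codes, and a field of polynomial size is both necessary and sufficient for a constant relative distance below the Singleton bound.

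Our converse allows any codebook and any decoder, but it uses the linearity of the intermediate nodes. Whether nonlinear operations inside the network can do better remains open. The networks are obtained by a probabilistic argument, and the constants are far too large to say anything about small networks. We have not determined the exact value of $R^*(k)$ for $k\ge3$, nor the best dependence on $m$ in Theorem~\ref{thm:main}.

\appendices

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

Consider edge lengths $\ell_e\ge0$ and sink weights $\alpha_t\ge0$ whose directed distances satisfy
\begin{equation}\label{eq:dual}
\dist(s,v)+\sum_{t\in S}\dist(v,t)\ge\alpha(S),\qquad\forall\,v\in V,\ S\subseteq T.
\end{equation}
Put $\Lambda=\frac1n\sum_e\ell_e$. By linear programming duality, it suffices to show that $\Lambda\ge\theta_k\alpha(T)$. We prove that $\Lambda\ge\|\alpha\|_2/4$ in general, and that $\Lambda\ge\|\alpha\|_2$ for $k=2$. Since $\|\alpha\|_2\ge\alpha(T)/\sqrt k$, this is enough. Fix $n$ edge-disjoint paths from $s$ to each sink node.

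\medskip\noindent\textbf{Case 1: General $k$.}
At least $n/2$ of the paths to $t$ have length at most $2\Lambda$, and each has length at least $\alpha_t$. On these short paths, mark for $t$ every edge whose head is within $\alpha_t/2$ of $t$ along the path. The edges marked for $t$ have total length at least $n\alpha_t/4$. Let $S(e)$ be the set of sink nodes for which $e$ is marked. If it is nonempty, then~\eqref{eq:dual} at the head of $e$ gives $2\Lambda+\alpha(S(e))/2\ge\alpha(S(e))$. Thus $\alpha(S(e))\le4\Lambda$ for every $e$, and
\[
\frac n4\sum_t\alpha_t^2\le\sum_e\ell_e\,\alpha(S(e))\le4n\Lambda^2.
\]

\medskip\noindent\textbf{Case 2: $k=2$.}
Write $\alpha_i$ for $\alpha_{t_i}$. The claim is immediate if a weight is zero, so we may assume that $\alpha_1,\alpha_2>0$ and $\alpha_1^2+\alpha_2^2=1$. Throughout, $\{i,j\}=\{1,2\}$. We construct potentials that divide the length of each edge between the two families of paths.

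On the interval $I_i=[1-\alpha_j,\alpha_i]\subset(0,1)$, let
\[
p_i(a)=\frac{\alpha_i^2-a^2}{2a(1-a)}\ge0.
\]
Direct calculation gives $p_i(a)+p_j(1-a)=1$ and $p_i'(a)=-p_i(a)/a-(1-p_i(a))/(1-a)$. For real $a$, define the nondecreasing function
\[
H_i(a)=\int_{I_i\cap(-\infty,a]}\frac{1-p_i(u)}{1-u}\,du,
\]
and let $h_i=H_i(\alpha_i)$ be its maximum. Then $H_j'(1-a)=p_i(a)/a$ inside $I_i$, and
\begin{equation}\label{eq:pH}
p_i(a)=H_j(1-a)+h_i-H_i(a),\qquad a\in I_i.
\end{equation}
Indeed, both sides have the same derivative and vanish at $\alpha_i$. Taking $a=1-\alpha_j$ gives $h_1+h_2=1$.

For $a\ge0$, define
\[
P_i(\tau,a)=aH_j(\tau-a)+\int_0^a\big(h_i-H_i(u)\big)\,du\qquad\text{if }\tau\le1,
\]
and $P_i(\tau,a)=P_i(1,a)+(\tau-1)/2$ if $\tau>1$. These continuous functions have three properties.

First, $P_i$ is nondecreasing in both variables. This is clear for $\tau$. For $\tau\le1$ we have, apart from finitely many values of $a$,
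\[
\partial_aP_i=H_j(\tau-a)+h_i-H_i(a)-aH_j'(\tau-a).
\]
The last term vanishes unless $\tau-a=1-u$ with $u\in I_i$. In that case $a\le u$, so $aH_j'(\tau-a)\le p_i(u)$, and~\eqref{eq:pH} gives $\partial_aP_i\ge0$.

Second, $P_i(1,\alpha_i)=1-\alpha_j$. This holds because $P_i(1,a)=a$ for $a\le1-\alpha_j$, while the calculation above gives $\partial_aP_i(1,a)=0$ inside $I_i$.

Third, if $a_1+a_2\ge\tau$, then $\sum_iP_i(\tau+u,a_i+u)$ increases at rate at most $1$ for $u\ge0$. The rate is $1$ when $\tau+u>1$. When $\tau+u<1$, it is
\[
1+\big(H_2(\tau-a_1)-H_2(a_2+u)\big)+\big(H_1(\tau-a_2)-H_1(a_1+u)\big)\le1.
\]

Now assign to each node $v$ the numbers
\[
\tau(v)=\max\{0,\alpha_1+\alpha_2-\dist(s,v)\},\qquad a_i(v)=\min\{\alpha_i,\dist(v,t_i)\},
\]
and write $P_i[v]=P_i(\tau(v),a_i(v))$. By~\eqref{eq:dual}, $a_1(v)+a_2(v)\ge\tau(v)$. For an edge $e$ with head $v$, let
\[
\ell_e^i=P_i\big(\tau(v)+\ell_e,\,a_i(v)+\ell_e\big)-P_i[v]\ge0.
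\]
The third property gives $\ell^1_e+\ell^2_e\le\ell_e$. Each of $\tau$, $a_1$ and $a_2$ decreases by at most $\ell_e$ along $e$. So, by the first property, $P_i[\cdot]$ decreases by at most $\ell^i_e$ along $e$.

We have $P_i[t_i]=0$, since $a_i(t_i)=0$ and $\tau(t_i)\le\alpha_j<1$. At the source node, $a_i(s)=\alpha_i$ and $\tau(s)=\alpha_1+\alpha_2>1$. Summing along the two families of paths and using the second property, we conclude that
\[
\Lambda\ge P_1[s]+P_2[s]=(1-\alpha_2)+(1-\alpha_1)+(\alpha_1+\alpha_2-1)=1.
\]

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

We use induction on $\sum_i|V_i|^2$. Consider the polytope of vectors between $\lfloor y\rfloor$ and $\lceil y\rceil$ that satisfy the rank constraints in the hypothesis. Replace $y$ by a vertex of this polytope with the largest coordinate sum. A solution for the new $y$ is also a solution for the old one. If $y$ is integral, which includes the case with no constraints, we take $z=y$. Otherwise there are two cases.

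\medskip\noindent\textbf{Case 1:} $y(U_0)=hr_i(U_0)$ for some $i$ and some nonempty proper subset $U_0$ of $V_i$.

Replace $r_i$ by its restriction to $U_0$ and by the rank function $U\mapsto r_i(U\cup U_0)-r_i(U_0)$ on $V_i\setminus U_0$. The vector $y$ satisfies the new constraints, and induction applies. The resulting $z$ also satisfies the conclusion for $r_i$, because
\[
r_i(U\cap U_0)+r_i(U\cup U_0)-r_i(U_0)\le r_i(U).
\]

\medskip\noindent\textbf{Case 2:} The only nontrivial tight rank constraints have the form $y(V_i)=hr_i(V_i)$.

Let $f\ge1$ be the number of fractional coordinates. Since $y$ is a vertex, at least $f$ of the sets $V_i$ contain a fractional coordinate. Each coordinate lies in at most $J$ sets, so one of these sets contains at most $J$ fractional coordinates. Discard its rank function $r_i$ and apply induction. For $U\subseteq V_i$, we obtain $z(U)\le hr_i(U)+J$. This is at most $(h+J)r_i(U)$ unless $r_i(U)=0$. In that case $y$, and hence $z$, vanishes on $U$. The lemma is proved.

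\end{document}
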